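\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short existence proof for the Schr\"odinger-Newton system with vanishing magnetic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Schr\"odinger-Newton system
\[
(-i\nabla+A(x))^2u+V(x)u=\Phi u,\qquad -\Delta\Phi=|u|^2,\qquad x\in\R^3,
\]
where $A(x)\to0$ and $V(x)\to V_\infty>0$ at infinity. Shan, Shuai, Yang and Ye proved that the ground state energy of the limit problem is isolated. They deduced that, under an upper bound on $|A|^2+V$, the system has a ground state solution or a high energy solution. We give short proofs of both theorems. The first follows from the parallelogram law for the Coulomb energy, with no use of nondegeneracy, compactness or degree theory. The second follows by iterating one explicit map, with no global compactness lemma or minimax principle. The proof also makes the constants explicit: a nontrivial solution exists whenever $|A|^2+V\le\frac{11}{10}V_\infty$.
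\end{abstract}

\section{Introduction}

This paper deals with the magnetic Schr\"odinger-Newton system
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
(-i\nabla+A(x))^2u+V(x)u=\Phi u, & x\in\R^3,\\[2pt]
-\Delta\Phi=|u|^2, & x\in\R^3,
\end{array}\right.
\end{equation}
for a complex-valued function $u$. The potentials are subject to the conditions

\smallskip
$(A)$\quad $A\in C(\R^3,\R^3)$ and $A(x)\to0$ as $|x|\to\infty$;

$(V)$\quad $V\in C(\R^3,\R)$, $\inf_{\R^3}V>0$ and $V(x)\to V_\infty\in\R$ as $|x|\to\infty$.
\smallskip

\noindent
Solving the second equation by $\Phi_{|u|}:=\frac1{4\pi|x|}*|u|^2$ turns \eqref{sys} into
\begin{equation}\label{eq}
(-i\nabla+A(x))^2u+V(x)u=\Phi_{|u|}u,\qquad x\in\R^3.
\end{equation}

For $A\equiv0$ and $V\equiv1$ this is the Choquard-Pekar equation
\begin{equation}\label{pekar}
-\Delta u+u=\Phi_{|u|}u,\qquad x\in\R^3.
\end{equation}
Lieb \cite{L} proved the existence and uniqueness of its ground state, and Ma and Zhao \cite{MZ} extended the uniqueness to all positive solutions. Lenzmann \cite{Le} proved that the ground state is nondegenerate. Sign-changing solutions were studied in \cite{GV,GMV}, and Cao and Li \cite{CL} found positive high energy solutions of a nonautonomous version of \eqref{pekar}. For magnetic problems see \cite{CCS,CSS}, and for a survey see \cite{MVg}.

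Recently, Shan, Shuai, Yang and Ye \cite{SSYY} studied \eqref{eq} under $(A)$ and $(V)$. They were motivated by work of Li and Wei on a local nonlinearity, which is described in the introduction of \cite{SSYY}. Their results are Theorems \ref{t1}--\ref{t3} below, apart from the bound \eqref{tau}. Our purpose is to prove these results more simply. We keep their notation and use none of their lemmas.

The problem at infinity is
\begin{equation}\label{lim}
-\Delta u+V_\infty u=\Phi_{|u|}u,\qquad u\in H:=H^1(\R^3,\C).
\end{equation}
We view $H$ as a real Hilbert space, write $\|\cdot\|_s$ for the norm of $L^s(\R^3)$, and put
\[
(u,\varphi):=\re\int_{\R^3}\big(\nabla u\cdot\nabla\bar\varphi+V_\infty u\bar\varphi\big)dx,\qquad
\|u\|^2:=(u,u),\qquad D(u):=\int_{\R^3}\Phi_{|u|}|u|^2dx.
\]
The energy, the Nehari manifold and the ground state energy of \eqref{lim} are
\[
I_\infty(u):=\tfrac12\|u\|^2-\tfrac14D(u),\qquad
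\cN_\infty:=\{u\ne0:\|u\|^2=D(u)\},\qquad c_\infty:=\inf_{\cN_\infty}I_\infty .
\]
Let $\bar u_\infty$ be the positive solution of \eqref{pekar} with its maximum at the origin, and let $u_\infty(x):=V_\infty\bar u_\infty(\sqrt{V_\infty}\,x)$. The first theorem says that $c_\infty$ is isolated.

\begin{thm}\label{t1}
There is $\tau>0$ such that every nontrivial solution $u$ of \eqref{lim} with $I_\infty(u)\le c_\infty+\tau$ has the form $u=e^{i\theta}u_\infty(\cdot-x_0)$ with $\theta\in\R$ and $x_0\in\R^3$. One may take any $\tau>0$ with
\begin{equation}\label{tau}
\tau(c_\infty+\tau)^2<\tfrac{\pi^4}{2}V_\infty^3c_\infty .
\end{equation}
\end{thm}

The proof in \cite{SSYY} is by contradiction and gives no value of $\tau$. As in the scheme of \cite{BNV}, a sequence of solutions is shown to be compact, its phases and centers are adjusted by a degree argument, and the nondegeneracy theorem is applied to the linearized equation.

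Our proof is a direct estimate. If $u$ is not a constant multiple of a positive function, then the linear equation with potential $\Phi_{|u|}$ has a real sign-changing solution $w$. Let $p$ and $q$ be the normalized positive and negative parts of $w$. When $I_\infty(u)$ is near $c_\infty$, the parallelogram law forces $p^2$ and $q^2$ to be close in the Coulomb norm. Since $pq=0$, one test function shows that they are not close. Testing with $w^\pm$ is a classical device. For \eqref{pekar}, the closest argument we know is that of Ghimenti, Moroz and Van Schaftingen \cite[Section 3, Claim 2]{GMV}, who normalize the negative part of a nodal solution and then use compactness.

We turn to \eqref{eq}. With $\nabla_Au:=-i\nabla u+Au$, set
\[
(u,\varphi)_A:=\re\int_{\R^3}\big(\nabla_Au\cdot\overline{\nabla_A\varphi}+Vu\bar\varphi\big)dx,\qquad \|u\|_A^2:=(u,u)_A .
\]
Since $A$, $V$ and $1/V$ are bounded, the space $\{u\in L^2:\nabla_Au\in L^2\}$ equals $H$, and $\|\cdot\|_A$ is equivalent to $\|\cdot\|$. Define
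\[
I(u):=\tfrac12\|u\|_A^2-\tfrac14D(u),\qquad
\cN:=\{u\ne0:\|u\|_A^2=D(u)\},\qquad c:=\inf_{\cN}I .
\]
The functional $I$ is of class $C^1$, and solutions of \eqref{eq} are its critical points. A ground state solution is a solution with $I(u)=c$. The main existence theorem is the following.

\begin{thm}\label{t2}
Assume $(A)$ and $(V)$. Let $\tau>0$ be any number with the property in the first sentence of Theorem \ref{t1}, and put $\sigma:=\min\{c_\infty,\tau\}$. Suppose that

\smallskip
$(H_1)$\quad $|A(x)|^2+V(x)\le V_\infty+4\|u_\infty\|_2^{-2}\big(\sqrt{c_\infty(c_\infty+\sigma)}-c_\infty\big)$ for all $x\in\R^3$.
\smallskip

\noindent
Then \eqref{eq} has a ground state solution, or a high energy solution $u$ with $c_\infty<I(u)<c_\infty+\sigma$.
\end{thm}

In \cite{SSYY} this is obtained from a global compactness lemma, which rests on a Br\'ezis-Lieb splitting of $D'$, together with Ekeland's principle, a barycenter constraint and the general minimax principle. We keep the idea of following the barycenters of a family of translates of $u_\infty$, which goes back to Benci and Cerami \cite{BC} and Bahri and Li \cite{BL}. The rest is simplified in two ways.

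First, a nonzero weak limit of a Palais-Smale sequence already gives the solution we want. Hence at most one profile has to be extracted, and $D'$ is never split. Second, one explicit continuous map $T:\cN\to\cN$ lowers the energy and produces all the Palais-Smale sequences we need. This map is the nonlinear inverse iteration, a relative of Petviashvili's method \cite{OSSS}. Its monotonicity is known; see Hynd and Lindgren \cite{HL} and Ercole \cite{E}. We combine it with Dini's theorem and Brouwer's fixed point theorem, in place of a deformation argument.

The conditions of \cite{SSYY} that decide between the two alternatives follow in a few lines.

\begin{thm}\label{t3}
Assume $(A)$ and $(V)$.
\begin{itemize}
\item[(i)] If $|A|^2+V\le V_\infty$ and $|A|^2+V\not\equiv V_\infty$, then \eqref{eq} has a ground state solution.
\item[(ii)] If $V>V_\infty$ on $\R^3$, then \eqref{eq} has no ground state solution. If $(H_1)$ also holds, then it has a solution with $c_\infty<I(u)<c_\infty+\sigma$.
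\end{itemize}
\end{thm}

Finally, \eqref{tau} turns $(H_1)$ into a condition that can be checked on given potentials.

\begin{thm}\label{t4}
Theorem \ref{t1} holds with $\tau=\frac4{25}c_\infty$. If $(A)$ and $(V)$ hold and $|A|^2+V\le\frac{11}{10}V_\infty$, then \eqref{eq} has a ground state solution or a solution with $c_\infty<I(u)<\frac{29}{25}c_\infty$.
\end{thm}

\begin{rem}
We do not claim that these constants are optimal. Our proof of Theorem \ref{t1} uses the fact that \eqref{lim} is linear in $u$ once $\Phi_{|u|}$ is fixed. We make no claim about Choquard equations with other exponents.
\end{rem}

Theorem \ref{t1} is proved in Section \ref{s2} and Theorem \ref{t2} in Section \ref{s3}. Section \ref{s4} contains the proofs of Theorems \ref{t3} and \ref{t4}.

\section{Proof of Theorem \ref{t1}}\label{s2}

We first collect some standard facts. The sharp Sobolev inequality \cite[Theorem 8.3]{LL} reads
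\begin{equation}\label{sob}
\|\psi\|_6^6\le\frac{16}{27\pi^4}\|\nabla\psi\|_2^6,\qquad \psi\in D^{1,2}(\R^3).
\end{equation}
For real $f\in L^{6/5}(\R^3)$, the function $\phi_f:=\frac1{4\pi|x|}*f$ is the solution in $D^{1,2}(\R^3)$ of $-\Delta\phi_f=f$. Hence
\[
B(f,g):=\int_{\R^3}\phi_f\,g\,dx=\int_{\R^3}\nabla\phi_f\cdot\nabla\phi_g\,dx
\]
is a continuous inner product on $L^{6/5}(\R^3,\R)$. Its norm $\|\cdot\|_B$, the Coulomb norm, satisfies
\begin{equation}\label{dual}
\Big|\int_{\R^3}f\psi\,dx\Big|\le\|f\|_B\|\nabla\psi\|_2,\qquad
D(u)=\big\||u|^2\big\|_B^2=\|\nabla\Phi_{|u|}\|_2^2\le C\|u\|_{12/5}^4
\end{equation}
for $\psi\in D^{1,2}(\R^3)$ and $u\in H$.

On $\cN_\infty$ we have $I_\infty(u)=\frac14\|u\|^2=\frac14D(u)$. Each $v\ne0$ has exactly one positive multiple in $\cN_\infty$, and this multiple has energy $\|v\|^4/(4D(v))$. Therefore
\begin{equation}\label{quot}
c_\infty=\inf_{v\in H\setminus\{0\}}\frac{\|v\|^4}{4D(v)}>0 .
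\end{equation}

The only result on \eqref{lim} that we import is the classical one which defines $u_\infty$.

\begin{lem}[\cite{L,MZ}; see also \cite{MV}]\label{known}
The function $u_\infty$ minimizes $\|v\|^4/D(v)$ among nonzero real $v\in H$. Every positive solution of \eqref{lim} is a translate of $u_\infty$.
\end{lem}

Since $|\nabla|v||\le|\nabla v|$, the function $u_\infty$ also attains the infimum in \eqref{quot}. Thus
\begin{equation}\label{uinf}
\|u_\infty\|^2=D(u_\infty)=4c_\infty .
\end{equation}

The next lemma is the main step.

\begin{lem}\label{gap}
Let $u$ be a nontrivial solution of \eqref{lim}, and put $E:=I_\infty(u)$ and $\Phi:=\Phi_{|u|}$. If the equation
\begin{equation}\label{lin}
-\Delta w+V_\infty w=\Phi w
\end{equation}
has a sign-changing solution $w\in H^1(\R^3,\R)$, then
\begin{equation}\label{gapineq}
\frac1{c_\infty}-\frac1E\ge\frac{\pi^4V_\infty^3}{2E^3}.
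\end{equation}
\end{lem}

\begin{proof}
Let $w^\pm:=\max\{\pm w,0\}$, $p:=w^+/\|w^+\|$ and $q:=w^-/\|w^-\|$. Testing \eqref{lin} with $w^\pm$ gives
\begin{equation}\label{one}
\int_{\R^3}\Phi p^2dx=\int_{\R^3}\Phi q^2dx=1 .
\end{equation}
Also $\|\nabla\Phi\|_2^2=D(u)=4E$. We estimate $\|p^2-q^2\|_B$ from both sides.

By \eqref{one} and \eqref{dual}, $2\le2\sqrt E\,\|p^2+q^2\|_B$. By \eqref{quot}, $D(p)$ and $D(q)$ are at most $1/(4c_\infty)$. The parallelogram law then gives
\begin{equation}\label{upper}
\|p^2-q^2\|_B^2=2D(p)+2D(q)-\|p^2+q^2\|_B^2\le\frac1{c_\infty}-\frac1E .
\end{equation}

For the lower bound, \eqref{one} and H\"older's inequality give $1\le\|\Phi\|_6\|p\|_2\|p\|_3$. Put $t:=\|\nabla p\|_2^2\in(0,1)$, so that $V_\infty\|p\|_2^2=1-t$. Using \eqref{sob} and $t(1-t)^3\le\frac{27}{256}$, we obtain
\[
\frac{\|\nabla p\|_2^2}{\|p\|_3^6}\le\|\Phi\|_6^6\,\frac{t(1-t)^3}{V_\infty^3}
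\le\frac{16(4E)^3}{27\pi^4}\cdot\frac{27}{256V_\infty^3}=\frac{4E^3}{\pi^4V_\infty^3}=:\frac1{\kappa^{2}},\qquad \kappa>0 .
\]
The same holds for $q$. Let $\psi:=p/\|\nabla p\|_2-q/\|\nabla q\|_2$. Since $pq=0$ and $\nabla p\cdot\nabla q=0$ almost everywhere, we have $\|\nabla\psi\|_2^2=2$, and \eqref{dual} yields
\[
\sqrt2\,\|p^2-q^2\|_B\ge\int_{\R^3}(p^2-q^2)\psi\,dx
=\frac{\|p\|_3^3}{\|\nabla p\|_2}+\frac{\|q\|_3^3}{\|\nabla q\|_2}\ge2\kappa .
\]
So $\|p^2-q^2\|_B^2\ge2\kappa^2$. Together with \eqref{upper}, this is \eqref{gapineq}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Let $\tau>0$ satisfy \eqref{tau}, and let $u$ be a nontrivial solution with $E:=I_\infty(u)\le c_\infty+\tau$. After multiplying $u$ by a constant phase, we may assume that $\int_{\R^3}u_\infty\im u\,dx=0$.

Inequality \eqref{gapineq} is equivalent to $(E-c_\infty)E^2\ge\frac{\pi^4}2V_\infty^3c_\infty$, which is excluded by \eqref{tau}. Both $\re u$ and $\im u$ solve \eqref{lin}, so by Lemma \ref{gap} neither changes sign. As $u_\infty>0$, it follows that $\im u=0$. Replacing $u$ by $-u$ if necessary, we have $u\ge0$. Then $u=(-\Delta+V_\infty)^{-1}(\Phi_{|u|}u)$ is positive, because the kernel of $(-\Delta+V_\infty)^{-1}$ is positive. By Lemma \ref{known}, $u$ is a translate of $u_\infty$.
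\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

Throughout this section $(A)$ and $(V)$ hold, and $\tau$ and $\sigma$ are as in Theorem \ref{t2}. We write $W:=|A|^2+V-V_\infty$, and $\|\cdot\|_*$ for the norm dual to $\|\cdot\|_A$. For $v\ne0$, the positive multiple of $v$ in $\cN$ is
\[
Pv:=\frac{\|v\|_A}{D(v)^{1/2}}\,v,\qquad\text{and}\qquad I(Pv)=\frac{\|v\|_A^4}{4D(v)} .
\]
In particular $c>0$ by \eqref{dual}. On $\cN$ we have $I(u)=\frac14\|u\|_A^2=\frac14D(u)$.

We begin with some standard properties of weak convergence (compare \cite{MV} for the splitting of $D$).

\begin{lem}\label{weak}
Let $u_n\rightharpoonup u$ in $H$.
\begin{itemize}
\item[(i)] $D(u_n)=D(u)+D(u_n-u)+o(1)$. For each $\varphi\in H$, $\langle I'(u_n),\varphi\rangle\to\langle I'(u),\varphi\rangle$, and the same is true of $I_\infty'$.
\item[(ii)] If $u=0$ and $\varphi_n\rightharpoonup0$ in $H$, then $(u_n,\varphi_n)_A-(u_n,\varphi_n)\to0$.
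\end{itemize}
\end{lem}

\begin{proof}
(i) The sequence $r_n:=u_n-u$ is bounded in $L^{12/5}$ and tends to $0$ in $L^{12/5}_{\rm loc}$. Hence $|r_n|^2\rightharpoonup0$ in $L^{6/5}$. Splitting $\R^3$ into a large ball and its complement, we also see that $r_n\bar\varphi\to0$ strongly in $L^{6/5}$ for each $\varphi\in H$. In particular,
\[
|u_n|^2=|u|^2+|r_n|^2+o(1)\quad\text{in }L^{6/5}.
\]
Taking the square of the Coulomb norm and using $B(|u|^2,|r_n|^2)\to0$ gives the first claim. The nonlinear part of either derivative is $B\big(|u_n|^2,\re(u_n\bar\varphi)\big)$. Its first argument converges weakly and its second strongly, which gives the second claim.

(ii) Expanding $\nabla_A$, we get
\[
|(u_n,\varphi_n)_A-(u_n,\varphi_n)|\le\|Au_n\|_2\|\nabla\varphi_n\|_2+\|\nabla u_n\|_2\|A\varphi_n\|_2+\|Wu_n\|_2\|\varphi_n\|_2 .
\]
Since $A$ and $W$ are bounded and vanish at infinity, multiplication by either is compact from $H$ to $L^2$. So each term tends to $0$.
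\end{proof}

The next lemma contains all the compactness that we need.

\begin{lem}\label{ps}
Let $u_n\in\cN$, $I'(u_n)\to0$ and $I(u_n)\to d<c_\infty+\sigma$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] equation \eqref{eq} has a nontrivial solution $u$ with $I(u)\le d$;
\item[(b)] $d=c_\infty$ and, along a subsequence, $u_n(\cdot+y_n)\to v\ne0$ in $H$ with $|y_n|\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\|u_n\|_A^2=D(u_n)\to4d\ge 4c>0$. Along a subsequence $u_n\rightharpoonup u$, and $I'(u)=0$ by Lemma \ref{weak}(i). If $u\ne0$, then $I(u)=\frac14\|u\|_A^2\le d$ and (a) holds.

Suppose $u=0$. Then $\|u_n\|^2\to4d$ by Lemma \ref{weak}(ii). Lions' lemma \cite[Lemma 1.21]{W} states that a bounded sequence in $H^1$ with $\sup_y\int_{B(y,1)}|u_n|^2dx\to0$ tends to $0$ in $L^s$ for $2<s<6$. Since $D(u_n)\not\to0$, by \eqref{dual} there are points $y_n$ such that, along a subsequence, $v_n:=u_n(\cdot+y_n)\rightharpoonup v\ne0$. As $u_n\rightharpoonup0$, we have $|y_n|\to\infty$.

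For $\varphi\in H$, the translates $\varphi_n:=\varphi(\cdot-y_n)$ tend weakly to $0$. Lemma \ref{weak}(ii) gives
\[
\langle I_\infty'(v_n),\varphi\rangle=\langle I_\infty'(u_n),\varphi_n\rangle=\langle I'(u_n),\varphi_n\rangle+o(1)=o(1).
\]
So $v$ solves \eqref{lim} by Lemma \ref{weak}(i), and $I_\infty(v)=\frac14\|v\|^2\le d<c_\infty+\tau$. By the choice of $\tau$ and \eqref{uinf}, $\|v\|^2=D(v)=4c_\infty$. Put $\ell:=d-c_\infty$, so that $0\le\ell<c_\infty$. By weak convergence and Lemma \ref{weak}(i),
\[
\|v_n-v\|^2\to4\ell,\qquad D(v_n-v)\to4\ell .
\]
Now \eqref{quot} gives $c_\infty\ell\le\ell^2$. Hence $\ell=0$, and (b) holds.
\end{proof}

We now introduce the iteration. For $u\in H$, let $Gu\in H$ be the solution of the linear problem
\[
(Gu,\varphi)_A=\re\int_{\R^3}\Phi_{|u|}u\bar\varphi\,dx\qquad\text{for all }\varphi\in H .
\]
The map $G$ is continuous, and $u-Gu$ is the gradient of $I$ at $u$ with respect to $(\cdot,\cdot)_A$. If $u\in\cN$, then $u-Gu$ is orthogonal to $u$, so
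\begin{equation}\label{pyth}
\|Gu\|_A^2=\|u\|_A^2+\|I'(u)\|_*^2>0 .
\end{equation}
Thus $T:=P\circ G$ is a continuous map from $\cN$ to $\cN$.

\begin{lem}\label{iter}
We have $I(Tu)\le I(u)$ for all $u\in\cN$. If $\{u_n\}\subset\cN$ is bounded and $I(u_n)-I(Tu_n)\to0$, then
\begin{equation}\label{almost}
I'(u_n)\to0\qquad\text{and}\qquad Tu_n-u_n\to0 .
\end{equation}
In particular, \eqref{almost} holds for every minimizing sequence for $c$, and for every orbit $u_n=T^nu_0$.
\end{lem}

\begin{proof}
Let $u\in\cN$ and $g:=Gu$. By the Cauchy-Schwarz inequality, first in $L^2(\Phi_{|u|}dx)$ and then for $B$,
\[
\|g\|_A^2=\re\int_{\R^3}\Phi_{|u|}u\bar g\,dx\le D(u)^{1/2}B(|u|^2,|g|^2)^{1/2}\le D(u)^{3/4}D(g)^{1/4}.
\]
Here $D(u)=\|u\|_A^2$ and $D(g)^{1/2}=\|g\|_A^2/\|Tu\|_A$. Squaring and using \eqref{pyth}, we obtain
\begin{equation}\label{descent}
\|Tu\|_A\big(\|u\|_A^2+\|I'(u)\|_*^2\big)\le\|u\|_A^3 .
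\end{equation}
Hence $\|Tu\|_A\le\|u\|_A$, that is, $I(Tu)\le I(u)$.

For a sequence as in the statement, $\|u_n\|_A-\|Tu_n\|_A\to0$ and $\|Tu_n\|_A\ge2\sqrt c$. So \eqref{descent} gives $I'(u_n)\to0$, that is, $Gu_n-u_n\to0$. Since $Tu_n$ is a positive multiple of $Gu_n$,
\[
\|Gu_n-Tu_n\|_A=\big|\|Gu_n\|_A-\|Tu_n\|_A\big|\to0 .
\]
This proves \eqref{almost}. The last assertion follows from $c\le I(Tu_n)\le I(u_n)$.
\end{proof}

We shall apply $T$ to the translates of $u_\infty$. For $z\in\R^3$ put
\[
f(z):=P\big(u_\infty(\cdot-z)\big),\qquad h(z):=\int_{\R^3}W(x+z)u_\infty^2(x)\,dx .
\]
The map $f:\R^3\to\cN$ is continuous, and $h(z)\to0$ as $|z|\to\infty$ by dominated convergence. Since $u_\infty$ is real, \eqref{uinf} gives $\|u_\infty(\cdot-z)\|_A^2=4c_\infty+h(z)>0$. Hence
\begin{equation}\label{fz}
f(z)=\Big(1+\frac{h(z)}{4c_\infty}\Big)^{1/2}u_\infty(\cdot-z),\qquad
I(f(z))=c_\infty\Big(1+\frac{h(z)}{4c_\infty}\Big)^2 .
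\end{equation}

\begin{lem}\label{ground}
We have $c\le c_\infty$. If $c<c_\infty$, then \eqref{eq} has a ground state solution.
\end{lem}

\begin{proof}
For the first claim, let $|z|\to\infty$ in \eqref{fz}. If $c<c_\infty$, then by Lemma \ref{iter} a minimizing sequence satisfies the assumptions of Lemma \ref{ps} with $d=c$. Alternative (b) is impossible, and (a) gives a ground state solution.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
Suppose that neither kind of solution exists. Then $c=c_\infty$ by Lemma \ref{ground}, and \eqref{eq} has no nontrivial solution with energy below $c_\infty+\sigma$. So alternative (b) holds whenever Lemma \ref{ps} applies.

\smallskip
\emph{Step 1: $I(T^kf(z))\to c$ as $k\to\infty$, uniformly in $z\in\R^3$.}
Since $W$ vanishes at infinity, the inequality in $(H_1)$ is strict outside a ball. As $u_\infty>0$, we get $4c_\infty+h(z)<4\sqrt{c_\infty(c_\infty+\sigma)}$. By \eqref{fz},
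\[
I(f(z))<c_\infty+\sigma\qquad\text{for every }z\in\R^3.
\]
The functions $e_k(z):=I(T^kf(z))-c$ are continuous and satisfy $0\le e_{k+1}\le e_k\le e_0$. By \eqref{fz} they vanish at infinity. For fixed $z$, Lemma \ref{iter} shows that Lemma \ref{ps} applies to the orbit $\{T^kf(z)\}_k$, and (b) gives $e_k(z)\to0$. By Dini's theorem on $\R^3\cup\{\infty\}$, the convergence is uniform.

\smallskip
\emph{Step 2: for each $k$, some $T^kf(z_k)$ has barycenter zero.}
Define the continuous map
\[
m:H\to\R^3,\qquad m(u):=\int_{\R^3}\frac{x}{|x|}\,|u|^2dx .
\]
If $|y_n|\to\infty$ and $u_n(\cdot+y_n)\to v$ in $L^2$, then dominated convergence gives
\begin{equation}\label{bary}
m(u_n)\cdot\frac{y_n}{|y_n|}=\int_{\R^3}\frac{x+y_n}{|x+y_n|}\cdot\frac{y_n}{|y_n|}\,|u_n(x+y_n)|^2dx\to\|v\|_2^2 .
\end{equation}
Fix $k$, and let $|y_n|\to\infty$. For each $j\ge0$ the sequence $\{T^jf(y_n)\}_n$ is minimizing, since $e_j$ vanishes at infinity. By Lemma \ref{iter}, $T^{j+1}f(y_n)-T^jf(y_n)\to0$. Summing over $j<k$ and using \eqref{fz}, we find
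\[
T^kf(y_n)-u_\infty(\cdot-y_n)\to0\quad\text{in }H .
\]
The sequence $\{y_n\}$ was arbitrary, so \eqref{bary} shows that the continuous vector field $F_k(z):=m(T^kf(z))$ satisfies $F_k(z)\cdot z>0$ on a large sphere $|z|=R_k$. Hence $F_k$ has a zero $z_k$. Indeed, otherwise $-R_kF_k/|F_k|$ would be a continuous map of the closed ball of radius $R_k$ into itself with no fixed point, contrary to Brouwer's theorem.

\smallskip
\emph{Step 3: the contradiction.}
Let $u_k:=T^kf(z_k)$. By Step 1 this is a minimizing sequence, so $I'(u_k)\to0$ by Lemma \ref{iter}. Therefore alternative (b) of Lemma \ref{ps} holds for $\{u_k\}$. Then \eqref{bary}, with $v\ne0$, contradicts $m(u_k)=0$.
\end{proof}

\section{Proof of Theorems \ref{t3} and \ref{t4}}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
(i) Here $-4c_\infty<h(0)<0$, so $c\le I(f(0))<c_\infty$ by \eqref{fz}. Lemma \ref{ground} applies.

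(ii) The diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ (see \cite[Theorem 7.21]{LL}) and $V>V_\infty$ give, for every $u\in\cN$,
\[
I(u)=\frac{\|u\|_A^4}{4D(u)}>\frac{\big\||u|\big\|^4}{4D(|u|)}\ge c_\infty\ge c .
\]
So $c$ is not attained. The last assertion now follows from Theorem \ref{t2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
For the Gaussian $g(x):=e^{-V_\infty|x|^2/9}$ we have
\[
\|g\|^2=\frac43V_\infty\|g\|_2^2,\qquad D(g)=\frac{\sqrt{V_\infty}}{6\pi^{3/2}}\|g\|_2^4 .
\]
Thus $c_\infty\le\frac83(\pi V_\infty)^{3/2}$ by \eqref{quot}. For $\tau=\frac4{25}c_\infty$ it follows that
\[
\tau(c_\infty+\tau)^2=0.215296\,c_\infty^3<\frac{9\pi}{128}\,c_\infty^3\le\frac{\pi^4}2V_\infty^3c_\infty ,
\]
which is \eqref{tau}.

Next put $a:=\|\nabla u_\infty\|_2^2$ and $b:=V_\infty\|u_\infty\|_2^2$, so that $a+b=4c_\infty$. Evaluating the quotient in \eqref{quot} at $u_\infty(\cdot/s)$ shows that $s^{-3}(a+s^2b)^2$ is minimal at $s=1$. This gives $4b=3(a+b)$, that is, $V_\infty\|u_\infty\|_2^2=3c_\infty$. With $\sigma=\frac4{25}c_\infty$, the right-hand side of $(H_1)$ therefore equals
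\[
V_\infty+\frac43\Big(\frac{\sqrt{29}}5-1\Big)V_\infty>\frac{11}{10}V_\infty ,
\]
and Theorem \ref{t2} applies.
\end{proof}

\end{document}
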